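\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\Move}{\mathrm{Move}}
\newcommand{\Block}{\mathrm{Block}}
\newcommand{\poly}{\mathrm{poly}}

\title{Near-Optimal Ranking in Comparison and Voter Models:\\
Tight Query Bounds and Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given pairwise preferences on $n$ items, possibly noisy and cyclic, the minimum
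feedback arc set problem in tournaments asks for a ranking that contradicts as
few of them as possible. The best bound known on the number of comparisons
needed for a $(1+\eps)$-approximation was $O(\eps^{-3}n\log^4 n)$. We show that
for every $\eps\in(0,1/2]$ and all large $n$ the answer is
$\Theta(n\log n\cdot\log(1/\eps))$, with absolute constants. The running time
of our algorithm obeys the same bound, up to an additive term that is linear in
$n$. For Kemeny rank aggregation we obtain a $(1+\eps)$-approximation in time
$O_\eps(n)$, whatever the number of voters.
\end{abstract}

\section{Introduction}

Ranking from pairwise preferences is the task of ordering $n$ items so that few
of the preferences are contradicted. The preferences may come from games, from
judges or from voters, and they need not be transitive. In combinatorial
optimization the task is called minimum Feedback Arc Set in Tournaments (FAST),
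and its weighted version contains Kemeny rank aggregation. Both problems are
NP-hard~\cite{Alon06,CTY07,DKNS01}, and both have a polynomial-time
approximation scheme~\cite{KS07}.

Preferences are often expensive to collect, and then one cannot afford all
$\binom n2$ of them. KwikSort, which is QuickSort run on the tournament, gives a
$3$-approximation from $O(n\log n)$ comparisons~\cite{ACN08,AM10}. For ratio
$1+\eps$, Ailon~\cite{Ailon12} showed that $O(\eps^{-6}n\log^5n)$ comparisons
suffice, and Ailon, Begleiter and Ezra~\cite{ABE14} lowered this to
$O(\eps^{-3}n\log^4n)$. To our knowledge this has remained the best bound,
against a lower bound of $\Omega(n\log n)$ inherited from sorting. So the
following question is open: is finding a near-optimal ranking any harder than
sorting? We show that for fixed $\eps$ it is not, either in comparisons or in
time. We also determine how the constant in front of $n\log n$ grows as $\eps$
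shrinks.

We work in two models. In the comparison model, the algorithm learns about the
input only by asking which of two items wins. In the voter model, the
preferences are induced by stored rankings, in which the algorithm can look up
positions. The small league in Table~\ref{tab:ex} illustrates the difficulty.
The order Ash, Birch, Cedar, Elm has one upset. If KwikSort takes Ash as its
first pivot, it returns Elm, Ash, Birch, Cedar. This order has two upsets, and
KwikSort has looked at neither of those two games. An approximation scheme has
to locate such unseen mistakes while still ignoring almost all pairs.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
Team & Beats & Loses to\\\hline
Ash & Birch, Cedar & Elm\\\hline
Birch & Cedar, Elm & Ash\\\hline
Cedar & Elm & Ash, Birch\\\hline
Elm & Ash & Birch, Cedar\\\hline
\end{tabular}
\caption{A league with cyclic results.}\label{tab:ex}
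\end{table}

\subsection{Background}

An instance consists of items $[n]=\{1,\dots,n\}$ and weights $w_{uv}\in[0,1]$
with $w_{uv}+w_{vu}=1$ for $u\ne v$. It is a \emph{tournament} if every weight
is $0$ or $1$. A ranking is a permutation $\sigma$ of $[n]$, where $\sigma(v)$
is the position of $v$. We put
\[
\cost(\sigma)=\sum_{u,v\,:\,\sigma(u)<\sigma(v)}w_{vu},
\qquad \opt=\min_\sigma\cost(\sigma).
\]
The Kendall tau distance $K(\sigma,\sigma')$ counts the pairs that $\sigma$ and
$\sigma'$ order differently. A randomized algorithm is an
\emph{$\alpha$-approximation} if its output satisfies
$\E[\cost(\sigma)]\le\alpha\cdot\opt$ on every instance. Throughout,
$\eps\in(0,1/2]$, and the constants in $O(\cdot)$, $\Omega(\cdot)$ and
$\poly(\cdot)$ are absolute. Time is measured on a unit-cost RAM that can draw
uniform random integers.

\paragraph{Access Models.}
In the \emph{comparison model}, a query $\{u,v\}$ returns $u$ with probability
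$w_{uv}$ and $v$ otherwise, independently of all other queries. On a tournament
this is the usual arc query. On other instances it is weaker than reading
$w_{uv}$. No form of transitivity is assumed.

In the \emph{voter model} there are rankings $\tau_1,\dots,\tau_N$, and any
position $\tau_k(v)$ can be read in constant time. The weight $w_{uv}$ is the
fraction of voters who place $u$ before $v$. Hence
$\cost(\sigma)=\frac1N\sum_kK(\sigma,\tau_k)$ is the Kemeny score. A comparison
can be simulated in constant time by consulting a random voter.

\subsection{Our Results}

In the comparison model we give a $(1+\eps)$-approximation that makes
\[
O\big(n\log n\cdot\log(1/\eps)\big)+n\cdot\poly(1/\eps)
\]
comparisons, and whose running time has the same leading term
(Theorem~\ref{thm:main}). We prove that the leading term is optimal, already on
tournaments and with unlimited computation (Theorem~\ref{thm:lb}). On weighted
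instances a term $n\cdot\poly(1/\eps)$ is needed too (Theorem~\ref{thm:lb2}),
although we do not determine its exponent. In the voter model the factor
$\log n$ disappears, and the running time is linear in the length of the output
(Theorem~\ref{thm:voter}). Table~\ref{tab:comp} places these bounds next to the
earlier ones.

\begin{table}[ht]
\small\centering
\begin{tabular}{c|l|l|l}\hline
Ratio & Queries & Time & Source\\\hline
$3$ & $n\log n$ & $n\log n$ & \cite{ACN08,AM10}\\
$1+\eps$ & $n^2$ & $\poly(n)$ for fixed $\eps$ & \cite{KS07}\\
$1+\eps$ & $\eps^{-6}n\log^5n$ & see caption & \cite{Ailon12}\\
$1+\eps$ & $\eps^{-3}n\log^4n$ & uses an exact solver & \cite{ABE14}\\\hline
$1+\eps$ & $n\log n\log\frac1\eps+n\,\poly(\frac1\eps)$
 & $n\log n\log\frac1\eps+n\,2^{\poly(1/\eps)}$ & Theorem~\ref{thm:main}\\
$1+\eps$ & $\Omega(n\log n\log\frac1\eps)$ & any & Theorem~\ref{thm:lb}\\\hline
$1+\eps$ & $n\,\poly(\frac1\eps)$ (voter model) & $n\,2^{\poly(1/\eps)}$
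 & Theorem~\ref{thm:voter}\\\hline
\end{tabular}
\caption{Bounds for ranking $n$ items, with $O(\cdot)$ omitted. The first four
rows are for tournaments. Ailon's algorithm runs in time
$n\,\poly(\log n,1/\eps)$ and returns subproblems that remain to be solved. The
entry for \cite{ABE14} is the cost of one iteration of their method, which is
enough after a constant-factor start.}\label{tab:comp}
\end{table}

For our starting ranking we rely on an idea that Alabi, Ghazi, Kumar and Manurangsi~\cite{AGKM22} used
for differentially private rank aggregation. They regard noisy answers as the
entries of a complete table drawn in advance. Accuracy is analyzed on the whole
table, while the scarce resource is charged only for the entries that the
algorithm uncovers. Their resource is the privacy budget, and ours is the
comparisons. Applied directly, the idea gives a $5$-approximation from
$O(n\log n)$ noisy comparisons. To reach $1+\eps$ we use a second table,
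which lists a noisy estimate of the best position of each item. One entry costs
$O(\log n+\eps^{-2})$ comparisons, and a round of our algorithm uncovers a
$\Theta(\eps)$ fraction of the entries. After $O(\eps^{-1}\log(1/\eps))$ rounds
each item has been examined $O(\log(1/\eps))$ times, which explains the leading
term.

Several other ingredients have earlier sources. Kenyon-Mathieu and
Schudy~\cite{KS07} combined single-item moves with additive approximation on
costly pieces. Sampling at exponentially growing distances is used
in~\cite{Ailon12,ABE14}. Baweja, Jia and Woodruff~\cite{BJW22} perform a random
subset of moves simultaneously. Two things are new in the upper bound. The first
is a structural inequality (Lemma~\ref{lem:structure}) that holds for every
ranking and replaces the divide-and-conquer of~\cite{KS07,Ailon12,BJW22}. The
second is a search radius obtained from one comparison per scale and direction
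(Lemma~\ref{lem:radii}). Our estimates may fail with constant probability, and
the expected damage is charged to the cost of the current ranking. We therefore
need no union bound over items or scales.

\section{Notation}

We use two standard facts.

\begin{fact}\label{fact:dist}
Any two rankings satisfy $K(\sigma,\sigma')\le\cost(\sigma)+\cost(\sigma')$ and
$\sum_v|\sigma(v)-\sigma'(v)|\le2K(\sigma,\sigma')$.
\end{fact}

For the first inequality, a pair on which the rankings differ contributes
$w_{uv}+w_{vu}=1$ to the right side. For the second, which is
from~\cite{DG77}, item $v$ belongs to at least $|\sigma(v)-\sigma'(v)|$ such
pairs.

\begin{fact}[cf.\ \cite{AGKM22}]\label{fact:perturb}
Replacing the weights $w$ by weights $\tilde w$ changes the cost of any ranking
by at most $\sum_{u<v}|w_{uv}-\tilde w_{uv}|$.
\end{fact}

Most of our analysis concerns one attempt to improve a \emph{current} ranking
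$\pi$. We then name the items by their positions, so that $\pi$ is the identity,
and write $C=\cost(\pi)$. For $1\le u<v\le n$ let $b_{uv}=b_{vu}=w_{vu}$ be the
amount that $\pi$ pays on the pair. Let $b_{uv}=0$ for all other pairs of
integers, and let $g_{uv}=2b_{uv}-1\in[-1,1]$. A ranking $\sigma$ \emph{inverts}
a pair if it orders the pair differently from $\pi$. Thus
\begin{equation}\label{eq:diff}
C-\cost(\sigma)=\sum_{\{u,v\}\text{ inverted by }\sigma}g_{uv}.
\end{equation}
To \emph{probe} two integers $u,v$ is to compare these items, and to return $1$
if the answer contradicts $\pi$ and $0$ if it does not. If $u=v$, or if one of
them is outside $[n]$, the probe simply returns $0$. In every case its mean is
$b_{uv}$.

For $v,p\in[n]$, let $P(v,p)$ be the set of $u$ with $v<u\le p$ or $p\le u<v$.
Moving $v$ to position $p$ lowers the cost by
$G_v(p)=\sum_{u\in P(v,p)}g_{uv}$. We put
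\[
\Move=\sum_v\max_pG_v(p).
\]
Each maximum is nonnegative, because $G_v(v)=0$.

Given a second ranking $\sigma$, let $\delta(v)=|\sigma(v)-v|$ and
$F=\sum_v\delta(v)$. The \emph{span} of $v$ is the set of integers between $v$
and $\sigma(v)$, ends included, if $\delta(v)>0$. It is empty otherwise. Let
$c(x)$ be the number of spans that contain the integer $x$.

\begin{obs}\label{obs:span}
For every ranking $\sigma$ the following hold.
\begin{enumerate}
\item[(i)] $\sum_xc(x)\le2F$, and $|c(x+1)-c(x)|\le2$ for all $x$.
\item[(ii)] If $\sigma$ inverts $\{u,v\}$, then $|u-v|\le\delta(u)+\delta(v)$.
\item[(iii)] The set of items inverted with $v$ and the set $P(v,\sigma(v))$
differ in at most $c(\sigma(v))$ elements.
\end{enumerate}
\end{obs}

\begin{proof}
(i) The span of $v$ has at most $2\delta(v)$ points. Each $x$ is an end of at
most two spans, namely those of $x$ and $\sigma^{-1}(x)$.
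(ii) If $u<v$ and $\sigma(u)>\sigma(v)$, then
$v-u<(\sigma(u)-u)+(v-\sigma(v))$.
(iii) Suppose that $u\neq v$ and that the span of $u$ misses $\sigma(v)$. Then
$u$ and $\sigma(u)$ lie strictly on the same side of $\sigma(v)$. So $u$ is
inverted with $v$ exactly when $u\in P(v,\sigma(v))$.
\end{proof}

\section{Algorithms in the Comparison Model}

This section proves our main upper bound.

\begin{theorem}\label{thm:main}
There is a $(1+\eps)$-approximation algorithm in the comparison model that, in
expectation, makes $O(n\log n\cdot\log(1/\eps))+n\cdot\poly(1/\eps)$ comparisons
and runs in time $O(n\log n\cdot\log(1/\eps))+n\cdot2^{\poly(1/\eps)}$.
\end{theorem}

The algorithm starts from a constant-factor approximation and repeatedly applies
one of two improvement steps. Its parameters are
\[
\theta=\frac1{\lceil36000/\eps\rceil},\qquad
\lambda=\frac{\theta^5}{256},\qquad
T=\left\lceil\frac{20}{\theta}\ln\frac8\eps\right\rceil .
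\]

\paragraph{The Starting Ranking.}
KwikSort picks a uniformly random pivot, puts each other item before or after it
according to one comparison, and recurses on the two sides. On every tournament
its expected cost is at most $3\,\opt$~\cite{ACN08}, and its expected running
time is $O(n\log n)$~\cite{AM10}. The argument of~\cite{AGKM22} carries this
over to noisy answers.

\begin{lemma}\label{lem:start}
In the comparison model, KwikSort is a $5$-approximation and takes expected time
$O(n\log n)$.
\end{lemma}

\begin{proof}
No pair is compared twice. We may therefore draw one answer for every pair in
advance, which gives a tournament $\tilde w$ with $\E[\tilde w]=w$, and view the
algorithm as running on $\tilde w$. This proves the time bound. Evaluating an
optimal ranking for $w$ on $\tilde w$ shows that the optimum of $\tilde w$ has
expectation at most $\opt$. Moreover,
\[
\E\sum_{u<v}|w_{uv}-\tilde w_{uv}|=\sum_{u<v}2w_{uv}w_{vu}
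\le2\sum_{u<v}\min\{w_{uv},w_{vu}\}\le2\,\opt .
\]
By Fact~\ref{fact:perturb}, the expected cost is at most $3\,\opt+2\,\opt$.
\end{proof}

\subsection{Two Kinds of Improvement Suffice}

Let $D$ be the least power of two with $D\ge n$, and draw a \emph{shift} $a$
uniformly from $\{0,\dots,D-1\}$. The \emph{root} is the interval
$\{1-a,\dots,2D-a\}$, which contains $[n]$. The \emph{blocks} are the root, its
two halves, their halves, and so on down to single points. There are $O(n)$
blocks. For each power of two $\ell\le D$, the boundaries of the blocks of length
$\ell$ have a uniformly random offset modulo $\ell$.

For a block $J$, let $C_J=\sum_{u<v,\ u,v\in J}b_{uv}$. Let $\gain(J)$ be the
largest decrease in cost obtainable by reordering the items of $J$ among
themselves. Then $0\le\gain(J)\le C_J$, and the gain of a block is at least the
total gain of any disjoint blocks inside it. Call $J$ \emph{dense} if
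$C_J\ge\lambda|J|^2$, and put
\[
\Block=\E_a\Big[\max_{\mathcal J}\sum_{J\in\mathcal J}\gain(J)\Big],
\]
where $\mathcal J$ ranges over families of disjoint dense blocks, including the
empty family.

\begin{lemma}\label{lem:structure}
Every current ranking satisfies $C-\opt\le\Move+\Block+24\theta C$.
\end{lemma}

\begin{proof}
Let $\sigma$ be optimal, and define $\delta$, $F$ and $c$ from $\sigma$. By
Fact~\ref{fact:dist}, $\sigma$ inverts at most $2C$ pairs and $F\le4C$. Call $v$
\emph{long} if $\delta(v)>0$ and $c(v)+c(\sigma(v))\le\theta\delta(v)$, and
\emph{short} otherwise. Then
\begin{equation}\label{eq:long}
\sum_{v\text{ long}}\big(c(v)+c(\sigma(v))\big)\le\theta F .
\end{equation}
We split the sum in~\eqref{eq:diff} into three parts.

\medskip\noindent\emph{Pairs with a long item.}
By Observation~\ref{obs:span}(iii), the inverted pairs that contain $v$
contribute at most $G_v(\sigma(v))+c(\sigma(v))$. Summing over long $v$ counts
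the inverted pairs of two long items twice. The spans of two such items
intersect, so one span contains an end of the other. By~\eqref{eq:long} there
are at most $\theta F$ of these pairs. Hence the pairs with a long item
contribute at most $\Move+2\theta F$.

\medskip\noindent\emph{Short pairs outside heavy blocks.}
Call a block $J$ \emph{heavy} if $\sum_{x\in J}c(x)\ge\theta^4|J|^2/128$, and let
$\mathcal H$ be the family of maximal heavy blocks. They are disjoint, so
Observation~\ref{obs:span}(i) gives
\begin{equation}\label{eq:area}
\sum_{J\in\mathcal H}|J|^2\le\frac{256F}{\theta^4}=\frac{\theta F}{\lambda}.
\end{equation}
Let $\{u,v\}$ be an inverted pair of short items with
$d=\delta(v)\ge\delta(u)$. By Observation~\ref{obs:span}(ii), $d\ge1$ and $u$
lies in $X=[v-2d,v+2d]$. Since $v$ is short, some $y\in\{v,\sigma(v)\}$ has
$c(y)>\theta d/2$. The integers within distance $\lfloor\theta d/8\rfloor$ of
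$y$ lie in $X$. There are at least $\theta d/8$ of them, and $c\ge\theta d/4$ on
each. Thus $\sum_{x\in X}c(x)\ge\theta^2d^2/32$.

Let $\ell$ be the power of two in $[d/\theta,2d/\theta)$, so that
$\theta^4\ell^2/128\le\theta^2d^2/32$. If $\ell\le D$, then with probability at
least $1-4d/\ell\ge1-4\theta$ one block of length $\ell$ contains $X$, and this
block is heavy. If $\ell>D$, then the root has length at most $\ell$ and
contains the support of $c$, so the root is heavy. In both cases $u$ and $v$ lie
in a common member of $\mathcal H$ with probability at least $1-4\theta$. The
inverted short pairs for which this fails contribute at most $8\theta C$ in
expectation.

\medskip\noindent\emph{Short pairs inside heavy blocks.}
Give each short item $u$ the key $\sigma(u)$ and each long item $v$ the key $v$.
Let $\sigma'$ sort the items by key, with ties broken by $\pi$. On pairs of
short items, $\sigma'$ agrees with $\sigma$. It inverts no pair of long items.
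It can invert a short $u$ with a long $v$ only if the span of $u$ contains $v$,
so by~\eqref{eq:long} it inverts at most $\theta F$ mixed pairs. Reordering each
$J\in\mathcal H$ according to $\sigma'$ is one of the options in $\gain(J)$. The
pairs in this last part therefore contribute at most
$\sum_{J\in\mathcal H}\gain(J)+\theta F$. By~\eqref{eq:area}, the members of
$\mathcal H$ that are not dense have total gain at most $\theta F$. So this part
is at most $\Block+2\theta F$ in expectation.

\medskip
Adding the three parts gives $C-\opt\le\Move+\Block+4\theta F+8\theta C$.
\end{proof}

\subsection{Step I: Moving Single Items}

We first decide how far each item should look. Random integers
$R_1,\dots,R_n\in\{0,\dots,n\}$ are \emph{valid radii} if
\begin{itemize}
\item[(R1)] $\E\sum_vR_v\le24C$, and
\item[(R2)] $\Pr[R_v\ge|p-v|]\ge1/5$ whenever $G_v(p)>0$.
\end{itemize}

\begin{lemma}\label{lem:radii}
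There are valid radii such that each $R_v$ is computed separately, with
$O(\log n)$ comparisons and time.
\end{lemma}

\begin{proof}
For $j=0,\dots,\lfloor\log_2n\rfloor$ and each side of $v$, the \emph{shell} of
level $j$ consists of the $2^j$ integers on that side whose distance from $v$ is
in $[2^j,2^{j+1})$. Probe $v$ against one uniformly random point of each shell.
Let $R_v=\min\{n,8\cdot2^j\}$ for the largest level $j$ at which a probe returns
$1$, and let $R_v=0$ if there is none.

The probe in a shell $S$ of level $j$ returns $1$ with probability
$2^{-j}\sum_{u\in S}b_{uv}$. Hence $\E R_v\le8\sum_ub_{uv}$, and
$\E\sum_vR_v\le16C$.

For (R2), let $d=|p-v|$. The condition $G_v(p)>0$ says that
$\sum_{u\in P(v,p)}b_{uv}>d/2$. The shells with $8\cdot2^j<d$ contain fewer than
$d/4$ points of $P(v,p)$. The rest of $P(v,p)$ thus carries weight more than
$d/4$, and it lies in shells with $d/8\le2^j\le d$. The probes in these shells
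are independent, and their means add up to more than $1/4$. One of them returns
$1$ with probability at least $1-e^{-1/4}>1/5$, and then $R_v\ge d$.
\end{proof}

\paragraph{Proposals.}
Given the radii, each item $v$ gets a \emph{proposal} $p_v$. If $R_v=0$, then
$p_v=v$. Otherwise let $W=\{v-R_v,\dots,v+R_v\}$. Draw $s=\theta^{-2}$
independent uniform points $u_1,\dots,u_s$ of $W$, and let $y_i$ be the result
of probing $u_i,v$. The proposal $p_v$ maximizes
\[
\hat G_v(p)=\frac{2|W|}{s}\sum_{i\,:\,u_i\in P(v,p)}y_i\;-\;|p-v|
\]
over $p\in W\cap[n]$. The maximum is attained at $v$ or at some $u_i$ with
$y_i=1$, so it can be found in time $\poly(1/\theta)$.

\paragraph{The Move Step.}
Make each item \emph{active} independently with probability $\theta$. An active
$v$ gets the key $p_v+\frac12$ if $p_v>v$, and the key $p_v-\frac12$ if $p_v<v$.
Every other item $v$ gets the key $v$. The new ranking sorts the items by key,
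with ties broken by $\pi$. This takes time $O(n)$ by counting sort.

All proposals refer to the same ranking $\pi$, and none depends on which items
are active. In the analysis we may thus treat the whole table $(R_v,p_v)_v$ as
drawn in advance. The algorithm computes only the entries of the active items.

\begin{lemma}\label{lem:move}
With valid radii, the move step lowers the cost by at least
$\theta(\Move/5-888\theta C)$ in expectation. With the radii of
Lemma~\ref{lem:radii}, its expected time is
$O(\theta n\log n)+n\cdot\poly(1/\theta)$.
\end{lemma}

\begin{proof}
The time bound holds because $\theta n$ items are active in expectation.

Condition on the radii, and fix $v$ with $R_v\ge1$. Put $Z_i=u_i$ if $y_i=1$,
and $Z_i=v$ otherwise. The sum in $\hat G_v(p)$ counts the $Z_i$ that fall in
the interval $P(v,p)$, and $\E\hat G_v(p)=G_v(p)$. The
Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart90} says that the empirical
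distribution function of $s$ i.i.d.\ variables has uniform error above $x$ with
probability at most $2e^{-2sx^2}$. Its expected uniform error is therefore at
most $1.26/\sqrt s$. The error on an interval is at most twice as large, and
$|W|\le3R_v$. Hence
\[
\E\max_{p\in W\cap[n]}|\hat G_v(p)-G_v(p)|
\le2\cdot3R_v\cdot2\cdot1.26\,\theta\le16\theta R_v .
\]
It follows that the conditional expectation of $G_v(p_v)$ is at least
$\max_{|p-v|\le R_v}G_v(p)-32\theta R_v$. This also holds when $R_v=0$. The
restricted maximum is always nonnegative, and by (R2) it equals $\max_pG_v(p)$
with probability at least $1/5$. Therefore
\begin{equation}\label{eq:proposals}
\E\sum_vG_v(p_v)\ge\frac{\Move}5-32\theta\,\E\sum_vR_v .
\end{equation}

Now condition on the whole table. A pair of inactive items is not inverted. If
$v$ is active and $u$ is not, the pair is inverted exactly when
$u\in P(v,p_v)$. If both are active and the pair is inverted, then
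$|u-v|<R_u+R_v+1$, so $|u-v|\le2\max\{R_u,R_v\}$. At most $4\sum_vR_v$ pairs
satisfy this last inequality. By~\eqref{eq:diff}, the expected decrease is at
least
\[
\theta(1-\theta)\sum_vG_v(p_v)-4\theta^2\sum_vR_v
\;\ge\;\theta\sum_vG_v(p_v)-5\theta^2\sum_vR_v ,
\]
where we used $G_v(p_v)\le R_v$. Now apply~\eqref{eq:proposals} and (R1), noting
that $37\cdot24=888$.
\end{proof}

\subsection{Step II: Reordering Dense Blocks}

On a dense block, a small additive error is a small relative error. Additive
schemes for ordering problems are known~\cite{AFK02,FK99}. We need one that runs
in linear time from noisy comparisons. The Supplementary Material (SM) derives
it by the method of Goldreich, Goldwasser and Ron~\cite{GGR98}.

\begin{lemma}\label{lem:additive}
For any set $U$ of $k$ items and any $\eta\in(0,1]$, one can compute an ordering
of $U$ whose expected cost on the pairs inside $U$ is within $\eta k^2$ of the
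minimum. This takes $k\cdot\poly(1/\eta)$ comparisons and time
$k\cdot2^{\poly(1/\eta)}$.
\end{lemma}

\paragraph{The Block Step.}
Draw a shift. For each block $J$ with halves $J'$ and $J''$, probe
$\lambda^{-2}$ independent uniform pairs from $J'\times J''$. Let $\hat x(J)$ be
$|J|^2/4$ times the mean of the results, and let $\hat x(J)=0$ for a single
point. Let $\hat C_J$ be the sum of $\hat x$ over all blocks contained in $J$,
including $J$ itself. Select the maximal blocks $I$ with
$\hat C_I\ge\lambda|I|^2/2$. Reorder the items of each selected block by
Lemma~\ref{lem:additive}, with $\eta=\theta\lambda$ and fresh randomness.

\begin{lemma}\label{lem:block}
The block step lowers the cost by at least $\Block/2-2\theta C$ in expectation.
It makes $n\cdot\poly(1/\theta)$ comparisons and takes time
$n\cdot2^{\poly(1/\theta)}$.
\end{lemma}

\begin{proof}
There are $O(n)$ blocks and the selected ones are disjoint, which gives the
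bounds on comparisons and time.

Fix the shift. Each pair inside a block $J$ is split by exactly one block
contained in $J$, so $\E\hat C_J=C_J$. The standard deviation of $\hat x(J)$ is
at most $\lambda|J|^2/8$, and the squared lengths of the blocks contained in $J$
add up to at most $2|J|^2$. Hence $\E|\hat C_J-C_J|\le\lambda|J|^2/4$. By
Markov's inequality, a dense block $J$ has $\hat C_J\ge\lambda|J|^2/2$ with
probability at least $1/2$, and then it lies inside a selected block. Apply this
to each member of the best family of disjoint dense blocks. Since gains are
nonnegative and superadditive, averaging over the shift gives
\[
\E\sum_{I\text{ selected}}\gain(I)\ge\Block/2 .
\]
The selected blocks are disjoint and $\hat x\ge0$, so
$\sum_I|I|^2\le(2/\lambda)\hat C_{\mathrm{root}}$. The right side has
expectation $2C/\lambda$. The total expected loss from
Lemma~\ref{lem:additive} is thus at most
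$\theta\lambda\cdot2C/\lambda=2\theta C$. Finally, reordering a block affects
only the pairs inside it.
\end{proof}

\subsection{Combining the Steps}

Algorithm~\ref{alg:main} puts the pieces together.

\begin{algorithm}[ht]
{\bf Parameters:} $\theta,\lambda,T$\\
$\pi\leftarrow$ output of KwikSort\\
\For{$t=1,\dots,T$}{
 Toss a coin that shows heads with probability $\theta$\\
 \eIf{heads}{Apply the block step to $\pi$}
 {Apply the move step to $\pi$, with the radii of Lemma~\ref{lem:radii}}
}
\Return $\pi$
\caption{Ranking by sampled improvements.}\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the ranking at the start of a round. By Lemmas~\ref{lem:move}
and~\ref{lem:block}, and then Lemma~\ref{lem:structure}, the expected decrease in
that round is at least
\begin{align*}
(1-\theta)\,\theta\Big(\frac{\Move}5-888\theta C\Big)
 +\theta\Big(\frac{\Block}2-2\theta C\Big)
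&\ge\frac\theta{10}(\Move+\Block)-890\theta^2C\\
&\ge\frac\theta{10}(C-\opt)-900\theta^2C .
\end{align*}
Let $\Delta_t$ be the expected cost after $t$ rounds, minus $\opt$. Since
$900\theta^2\le\theta/20$, we get
\[
\Delta_{t+1}\le\Big(1-\frac\theta{20}\Big)\Delta_t+900\theta^2\,\opt .
\]
Lemma~\ref{lem:start} gives $\Delta_0\le4\,\opt$. Therefore
\[
\Delta_T\le\big(4e^{-\theta T/20}+18000\theta\big)\opt\le\eps\cdot\opt .
\]
In expectation, a round makes $O(\theta n\log n)+n\cdot\poly(1/\theta)$
comparisons and takes time $O(\theta n\log n)+n\cdot2^{\poly(1/\theta)}$. The
stated bounds follow because $\theta T=O(\log(1/\eps))$.
\end{proof}

\section{Algorithms in the Voter Model}

Only two parts of Algorithm~\ref{alg:main} take more than linear time: the
starting ranking and the radii. In the voter model, one random voter can replace
each of them.

\begin{theorem}\label{thm:voter}
There is a $(1+\eps)$-approximation algorithm for Kemeny rank aggregation in the
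voter model that reads $n\cdot\poly(1/\eps)$ positions and runs in time
$n\cdot2^{\poly(1/\eps)}$, independently of the number of voters.
\end{theorem}

\begin{lemma}\label{lem:voterradii}
In the voter model, valid radii for all items can be computed in total time
$O(n)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the ranking of a uniformly random voter. Define $\delta$, $F$ and
$c$ from $\tau$, and put
\[
R_v=\min\big\{n,\;4\big(\delta(v)+c(\tau(v))\big)\big\}.
\]
All values of $c$ are found in time $O(n)$, by marking the ends of the spans and
taking prefix sums. By Observation~\ref{obs:span}(i) and Fact~\ref{fact:dist},
$\sum_vR_v\le12F\le24K(\pi,\tau)$. Since $\E K(\pi,\tau)=C$, this proves (R1).

Suppose that $G_v(p)>0$, and let $d=|p-v|$. Let $Y$ count the items of $P(v,p)$
that $\tau$ inverts with $v$. Then $Y\le d$ and
$\E Y=\sum_{u\in P(v,p)}b_{uv}>d/2$, so $\Pr[Y\ge d/4]\ge1/3$. By
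Observation~\ref{obs:span}(iii), $Y\le\delta(v)+c(\tau(v))$. This proves (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:voter}]
Start from the ranking of a random voter. By the triangle inequality for $K$,
its expected cost is at most $2\,\opt$. Run the $T$ rounds of
Algorithm~\ref{alg:main} with the radii of Lemma~\ref{lem:voterradii}, drawing a
fresh voter for every set of radii and for every comparison.
Lemma~\ref{lem:move} does not require the radii of different items to be
independent, so the analysis of the cost is unchanged. Each round now reads
$n\cdot\poly(1/\theta)$ positions and takes time $n\cdot2^{\poly(1/\theta)}$.
\end{proof}

\section{Lower Bounds}

Call an algorithm \emph{$\eps$-reliable} if its output has cost at most
$(1+\eps)\opt$ with probability at least $2/3$. By Markov's inequality, every
$(1+\eps)$-approximation is $3\eps$-reliable. Our lower bounds hold under either
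guarantee, and they place no limit on computation.

\begin{theorem}\label{thm:lb}
Let $\eps\in(0,1/2]$, and let $n$ be large enough in terms of $\eps$. An
algorithm that is $\eps$-reliable, or a $(1+\eps)$-approximation, on all
tournaments with $n$ items makes $\Omega(n\log n\cdot\log(1/\eps))$ comparisons
in expectation on one of them.
\end{theorem}

\begin{theorem}\label{thm:lb2}
Let $\eps\in(0,1/30]$, and let $n$ exceed an absolute constant. An algorithm in
the comparison model that is $\eps$-reliable, or a $(1+\eps)$-approximation, on
all weighted instances with $n$ items makes $\Omega(n/\eps^2)$ comparisons in
expectation on one of them.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:lb} together answer the question from the
introduction.

\begin{corollary}
For every $\eps\in(0,1/2]$ and all sufficiently large $n$, the expected number of
comparisons needed to $(1+\eps)$-approximate FAST is
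$\Theta(n\log n\cdot\log(1/\eps))$, with constants independent of $\eps$.
\end{corollary}

The complete proofs are in the SM.

\paragraph{Proof Overview: Hiding Profitable Moves.}
For Theorem~\ref{thm:lb} we start from a transitive tournament, whose order the
algorithm may even know. We hide a few items that ought to be moved. To hide a
move of length $\ell$ for item $v$, we reverse a random $90\%$ of the arcs from
$v$ to the items at distance between $\ell/4$ and $\ell$ after it. There are
$\Theta(n\log n)$ disjoint places for such a move, one for each item and scale.
The moves are planted so that every scale carries the same share of the optimum.
After $s$ comparisons in one place, a move planted there is still unnoticed with
probability $10^{-s}$. The algorithm can afford to miss only an $O(\eps)$ share
of the moves, and it cannot make them blindly. It therefore needs
$s=\Omega(\log(1/\eps))$ in most places.

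For Theorem~\ref{thm:lb2} we give each item a hidden sign that biases its
comparisons by $\Theta(\eps)$. A good ranking reveals $\Omega(n)$ bits about the
signs, while a comparison reveals $O(\eps^2)$ bits.

\section{Other Related Work}

Constant-factor approximations for FAST include KwikSort~\cite{ACN08} and
sorting by the number of wins~\cite{CFR10}. The literature on noisy
sorting~\cite{FRPU94,BM08} assumes a true order whose comparisons are corrupted
at random. Our guarantees are relative to the best ranking of an arbitrary
instance. George and Dimitrakakis~\cite{GD23} study how to elicit a Kemeny
ranking from sampled comparisons, up to an additive error.
Theorem~\ref{thm:main} gives a multiplicative guarantee in that setting, with
each sampled voter answering a single question.

Sampling at exponentially growing distances goes back to work on testing
monotonicity~\cite{ACCL07,HK07}. FAST has also been studied in data
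streams~\cite{CGMV20,BJW22}, where the algorithm sees every arc and the scarce
resource is memory.

\section{Conclusion \& Future Work}

For fixed $\eps$, a $(1+\eps)$-approximate ranking costs the same as sorting in
the comparison model, up to a factor $\Theta(\log(1/\eps))$. In the voter model
it can be found in time proportional to its length.

Our bounds on the lower-order term do not match. The algorithm spends
$n\cdot\tilde O(\eps^{-42})$ comparisons on it, while Theorem~\ref{thm:lb2}
requires $\Omega(n/\eps^2)$. We have not optimized this exponent or the
constants, and both are too large for practical use. Also, the hard tournaments
behind Theorem~\ref{thm:lb} are not averages of rankings. We do not know whether
the factor $\log(1/\eps)$ is needed when comparisons are answered by random
voters.

\newpage
\appendix
\noindent{\Large\bf Supplementary Material}

\section{Missing Proofs from Section ``Algorithms in the Comparison Model''}

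\begin{proof}[Proof of Lemma~\ref{lem:additive}]
Let $q=\lceil3/\eta\rceil$, and let $\opt_U$ be the minimum cost of an ordering
of $U$. For labels $i,j\in[q]$, put $\varphi_{uv}(i,j)=w_{vu}$ if $i<j$,
$\varphi_{uv}(i,j)=w_{uv}$ if $i>j$, and $\varphi_{uv}(i,i)=1/2$. For a labeling
$f:U\to[q]$, let
\[
\Phi(f)=\sum_{\{u,v\}\subseteq U}\varphi_{uv}(f(u),f(v)).
\]
This is the expected cost of sorting $U$ by label and breaking ties uniformly at
random. It suffices to find $f$ with $\E\Phi(f)\le\opt_U+3k^2/q$. One comparison
of $u$ and $v$ gives unbiased $[0,1]$-valued estimates $\hat\varphi_{uv}(i,j)$
for all $i,j$ at once. We set $\varphi_{vv}=\hat\varphi_{vv}=0$.

If $U$ is split into $q$ parts of size at most $\lceil k/q\rceil$, then at most
$k^2/(2q)$ pairs lie inside a part. Cutting an optimal ordering into $q$
consecutive parts of this size therefore gives a labeling $f_0$ with
$\Phi(f_0)\le\opt_U+k^2/(4q)$.

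\medskip\noindent\emph{Candidates.}
Split $U$ arbitrarily into parts $U_1,\dots,U_q$ of size at most
$\lceil k/q\rceil$, and let $s=q^3$. For each $t\in[q]$, draw independent uniform
items $z_{t,1},\dots,z_{t,s}$ from $U$, and compare each of them with every other
item $v\in U_t$. A \emph{guess} $h\in[q]^s$ for part $t$ assigns to each
$v\in U_t$ the smallest label $i$ that minimizes
\[
\hat H_v(i)=\frac ks\sum_{j=1}^s\hat\varphi_{v,z_{t,j}}(i,h_j).
\]
Choosing one guess for each part defines a labeling of $U$. This gives
$M=q^{q^4}$ \emph{candidates}.

To see that one of them is good, define $f_1,\dots,f_q$ in turn. The labeling
$f_t$ agrees with $f_{t-1}$ outside $U_t$, and on $U_t$ it follows the guess
$h_j=f_{t-1}(z_{t,j})$. Then $f_q$ is a candidate. The labeling $f_{t-1}$ is
independent of the samples and comparisons made for part $t$. Given $f_{t-1}$,
the value $\hat H_v(i)$ is thus an unbiased estimate of
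\[
H_v(i)=\sum_{u\in U}\varphi_{vu}(i,f_{t-1}(u)),
\]
with variance at most $k^2/(4s)$. Hence
$\E\max_i|\hat H_v(i)-H_v(i)|\le\sqrt{qk^2/(4s)}=k/(2q)$, and so
\[
\E\big[H_v(f_t(v))-H_v(f_{t-1}(v))\big]\le k/q .
\]
The difference $\Phi(f_t)-\Phi(f_{t-1})$ is the sum of these changes over
$v\in U_t$, plus a correction of at most $2$ for each pair inside $U_t$. Summing
over $t$ gives $\E\Phi(f_q)\le\Phi(f_0)+2k^2/q$.

\medskip\noindent\emph{Selection.}
Draw $r=q^7$ fresh uniform pairs $(u,v)\in U\times U$, and compare each of them.
Estimate $\Phi(f)$ without bias by $k^2/2$ times the mean of
$\hat\varphi_{uv}(f(u),f(v))$, and choose the candidate with the least estimate.
By Hoeffding's lemma and the standard bound for a maximum of sub-Gaussian
variables, the expected largest error over all candidates is at most
\[
\frac{k^2}2\sqrt{\frac{\ln(2M)}{2r}}\le\frac{k^2}{2\sqrt2\,q},
\]
because $\ln(2M)\le q^5$. The chosen candidate $f$ therefore satisfies
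\[
\E\Phi(f)\le\opt_U+\Big(\frac14+2+\frac1{\sqrt2}\Big)\frac{k^2}q
\le\opt_U+\frac{3k^2}q .
\]

We make at most $kq^3+q^7$ comparisons. Each candidate is evaluated only on the
at most $2r$ sampled items, and only the winner is computed in full. The time is
$(M+k)\cdot\poly(q)$.
\end{proof}

\section{Missing Proofs from Section ``Lower Bounds''}

\subsection{Proof of Theorem~\ref{thm:lb}}

On a transitive tournament $\opt=0$, so the algorithm must recover the order with
probability at least $2/3$. With its coins fixed, it can produce at most $2^Q$
different outputs within $Q$ comparisons. Taking a uniformly random order gives
the bound $\Omega(n\log n)$, which settles the case $\eps>10^{-5}$. For smaller
$\eps$, after replacing $\eps$ by $3\eps$ if necessary, it is enough to treat
$\eps$-reliable algorithms with $\eps\le10^{-4}$. Below, $o(1)$ refers to
$n\to\infty$ with $\eps$ fixed.

\paragraph{The Distribution.}
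Start from the tournament in which $u$ beats $v$ whenever $u<v$. A \emph{slot}
is a pair $(v,\ell)$, where $v\le n/2$ is an item and
$\ell\in[n^{0.1},n^{0.2}]$ is a power of $4$. The set $A$ of slots has size
$\Theta(n\log n)$. The slot $(v,\ell)$ \emph{owns} the pairs $\{v,u\}$ with
$v+\ell/4<u\le v+\ell$, and no pair has two owners. Each slot is \emph{planted}
independently with probability $\rho_\ell=n^{-0.7}/\ell$. Each pair owned by a
planted slot is then reversed independently with probability $0.9$.

Let $Z$ be the sum of $\ell$ over the planted slots, and let
$\mu=\E Z=n^{-0.7}|A|=\Theta(n^{0.3}\log n)$. Let $\mathcal E$ be the event that
\begin{enumerate}
\item[(a)] $Z\le2\mu$;
\item[(b)] the intervals $[v,v+\ell]$ of the planted slots are pairwise disjoint;
\item[(c)] each planted slot $(v,\ell)$ has at least $0.6\ell$ reversed pairs.
\end{enumerate}
We have $\Pr[\mathcal E]=1-o(1)$. Indeed, (a) follows from Chebyshev's inequality
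and $\mathrm{Var}(Z)\le n^{0.2}\mu$. For (b), there are
$O(|A|\,n^{0.2}\log n)$ pairs of slots with intersecting intervals, and both
slots of such a pair are planted with probability at most $n^{-1.6}$. For (c),
the mean is $0.675\ell$, and we apply Hoeffding's inequality and a union bound.

\paragraph{The Price of a Missed Move.}
Let $\sigma$ be the output, and let $\mathrm{id}$ be the identity ranking. Call
a slot $(v,\ell)$ \emph{calm} if $v$ belongs to at most $n^{0.1}/10$ pairs that
$\sigma$ and $\mathrm{id}$ order differently. Suppose that $\mathcal E$ holds.
All reversed pairs lie inside the disjoint planted intervals, so $\opt$ is the
sum of the optima of these intervals. Also
$\opt\le\cost(\mathrm{id})\le Z\le2\mu$.

For a planted slot $(v,\ell)$, moving $v$ to the end of its interval leaves cost
at most $0.4\ell$ there. If the slot is calm, then $\sigma$ pays at least
$0.6\ell-n^{0.1}/10\ge0.5\ell$ in that interval. Hence
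\begin{equation}\label{eq:missed}
\cost(\sigma)-\opt\ge\frac1{10}\sum_{(v,\ell)\text{ planted and calm}}\ell .
\end{equation}

\paragraph{Many Moves Are Missed.}
Let $s=\lfloor\log_{10}(1/(100\eps))\rfloor$. Then $s=\Omega(\log(1/\eps))$ and
$10^{-s}\ge100\eps$. Let $B$ be the set of calm slots in which the algorithm
compared at most $s$ owned pairs and found none of them reversed. Let $Y$ be the
sum of $\ell$ over the planted slots in $B$.

Condition on the coins of the algorithm and on the answers it received. This
determines $\sigma$ and $B$. The conditioning only prescribes the orientations of
certain pairs, so the slots remain independent. A slot of $B$ in which $i\le s$
owned pairs were compared is now planted with probability
\[
\frac{\rho_\ell10^{-i}}{\rho_\ell10^{-i}+1-\rho_\ell}\ge\rho_\ell10^{-s}.
\]
If $|B|\ge|A|/2$, then the conditional mean $\nu$ of $Y$ is at least
$10^{-s}\mu/2\ge50\eps\mu$, and its conditional variance is at most
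$n^{0.2}\nu$. By Chebyshev's inequality,
\begin{equation}\label{eq:rare}
\Pr\big[\,|B|\ge|A|/2\text{ and }Y\le25\eps\mu\,\big]
\le\frac{4n^{0.2}}{50\eps\mu}=o(1).
\end{equation}

Now suppose that $\mathcal E$ holds, that $\cost(\sigma)\le(1+\eps)\opt$, and
that the algorithm made at most $s|A|/4$ comparisons. We count the slots outside
$B$. At most $|A|/4$ slots had more than $s$ of their pairs compared. At most
$Z=o(|A|)$ slots contain a reversed pair. By Fact~\ref{fact:dist},
$K(\sigma,\mathrm{id})\le6\mu$, so at most $120\mu/n^{0.1}=o(n)$ items have a
slot that is not calm, and these items have $o(|A|)$ slots in all. Thus
$|B|\ge|A|/2$. Moreover, \eqref{eq:missed} gives
$Y\le10\eps\cdot\opt\le20\eps\mu$. So the event in~\eqref{eq:rare} occurs.

It follows that the algorithm succeeds within $s|A|/4$ comparisons with
probability $o(1)$. With probability at least $2/3-o(1)$ it therefore makes more
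than $s|A|/4=\Omega(n\log n\cdot\log(1/\eps))$ comparisons. Averaging gives a
single tournament on which the expected number is of this order. \qed

\subsection{Proof of Theorem~\ref{thm:lb2}}

After replacing $\eps$ by $3\eps$ if necessary, consider an $\eps$-reliable
algorithm with $\eps\le1/10$. Suppose that it makes at most $Q$ comparisons in
expectation on every instance. If it attempts more than $12Q$, stop it and output
an arbitrary ranking. It still succeeds with probability at least $7/12$.

Let $\gamma=2.5\eps$. Draw $x\in\{-1,1\}^n$ uniformly, and put
$w_{uv}=\frac12+\frac\gamma2(x_u-x_v)$. Then
\[
\cost(\sigma)=\frac12\binom n2-\frac\gamma2\,L(x,\sigma),\qquad
L(x,\sigma)=\sum_vx_v\,\big(n+1-2\sigma(v)\big).
\]
If $x$ has $n_+$ positive and $n_-$ negative entries, then
$\max_\sigma L(x,\sigma)=2n_+n_-$. This is at least $0.4n^2$ except with
probability $e^{-\Omega(n)}$. Since $\opt\le n^2/4$, a successful output has $L$
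within $(2/\gamma)\cdot\eps n^2/4=0.2n^2$ of this maximum. For large $n$, the
event $\mathcal S=\{L(x,\sigma)\ge0.2n^2\}$ thus has probability at least $1/2$.

Now consider the experiment in which every comparison is answered by a fair coin.
There $\sigma$ is independent of $x$, and Hoeffding's inequality gives
$\Pr[\mathcal S]\le e^{-n/50}$. By data processing, the Kullback--Leibler
divergence of the real experiment from this one, taken on $x$, the coins and the
answers, is at least $n/100-\ln2$. By the chain rule it is at most
$12Q\cdot4\gamma^2$, since each answer contributes at most $4\gamma^2$. Hence
$Q=\Omega(n/\eps^2)$. \qed

\end{document}
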